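# A commutator proof of Tom's signed $e$-expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tom expanded the chromatic quasisymmetric function of a natural unit interval graph as a signed sum of elementary symmetric functions over forest triples. We give a short proof directly from the definition. It consists of one vertex swap, two linear equations and one induction on trees, and it quotes no earlier theorem. We also derive Tom's positive formula for almost-$K$-chains from a telescoping sum.

## 1. Introduction

A graph $G$ on $\{1,\dots,n\}$ is a *natural unit interval graph* if, whenever $i<j<k$ and $ik$ is an edge, $ij$ and $jk$ are also edges. In particular, the larger neighbours of any vertex form a clique, and so do its smaller neighbours. The chromatic quasisymmetric function of Shareshian and Wachs [SW] is
$$X_G=\sum_{\kappa\text{ proper}}q^{\operatorname{asc}(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)},$$
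where $\operatorname{asc}(\kappa)$ counts the edges $ij$ with $i<j$ and $\kappa(i)<\kappa(j)$. We write $[k]=1+q+\dots+q^{k-1}$ and $[k]!=[1]\cdots[k]$. For a sequence $\alpha$ of length $\ell(\alpha)$ we write $e_\alpha=e_{\alpha_1}e_{\alpha_2}\cdots$, with $e_0=1$.

We use Tom's definitions [T].

- A subtree $T$ of $G$ is *decreasing* if every vertex except the largest has exactly one larger neighbour in $T$. Its number of vertices is $|T|$.
- The word $\operatorname{list}(T)$ is obtained by reading $\min T$, and then repeatedly reading the smallest unread vertex adjacent in $T$ to a vertex already read.
- For a word $\sigma$ of distinct vertices, $\operatorname{inv}(\sigma)$ counts the edges of $G$ whose larger end precedes their smaller end in $\sigma$.
- A *forest triple* is a sequence $\mathcal F=(T_j,\alpha^{(j)},r_j)_{j=1}^m$. The $T_j$ are decreasing trees partitioning the vertices of $G$, with $\min T_1<\dots<\min T_m$. Each $\alpha^{(j)}$ is a composition of $|T_j|$, and $1\le r_j\le\alpha^{(j)}_1$.

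**Theorem A** ([T, Theorem 3.4]). *For every natural unit interval graph $G$,*
$$X_G=\sum_{\mathcal F}(-1)^{\sum_j(\ell(\alpha^{(j)})-1)}\;q^{\operatorname{inv}(\operatorname{list}(T_1)\cdots\operatorname{list}(T_m))+\sum_j(r_j-1)}\;e_{\alpha^{(1)}}\cdots e_{\alpha^{(m)}}.$$

Summing over the $\alpha^{(j)}$ and the $r_j$ puts this in the equivalent form
$$X_G=\sum_{T_1,\dots,T_m}q^{\operatorname{inv}(\operatorname{list}(T_1)\cdots\operatorname{list}(T_m))}\rho_{|T_1|}\cdots\rho_{|T_m|},
\qquad \rho_k=\sum_{\alpha\vDash k}(-1)^{\ell(\alpha)-1}[\alpha_1]e_\alpha.\tag{1}$$

### Previous work

I know of two earlier routes to (1).

1. Tom [T] combines two substantial results: the Alexandersson–Sulzgruber $e$-expansion of LLT polynomials [AS] and the Carlsson–Mellit plethystic identity [CM]. He then characterizes and enumerates the words $\operatorname{list}(T)$.
2. Abreu and Nigro [AN2, Theorem 1.1] had proved a formula over increasing forests. It agrees with (1) once the trees on each vertex set are summed. They prove that the forest sum is multiplicative and satisfies the modular law, and they evaluate it on complete graphs. They then apply the main theorem of [AN1], that these properties characterize $X_G$.

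A quasisymmetric forest expansion for all interval graphs is given in [DRS]. General $e$-positivity was later proved at $q=1$ by Hikita [Hi], and coefficientwise in the preprint [O]. Those papers give different formulas, and [O] makes no claim of unimodality.

### What is new

The theorems in this paper are Tom's; the proofs are new. Both routes above transfer the formula from another substantial theorem. The proof in Section 2 is complete as it stands. It needs no LLT polynomials, plethysm, modular law, or characterization of the words $\operatorname{list}(T)$. It does not assume that $X_G$ is symmetric, so it proves that too.

The new idea is that **the sum of the decreasing trees with a given minimum and size is an iterated commutator**. Moving a colour $x$ past a tree then amounts to multiplying a generating function by $(1+qxt)/(1+xt)$, and these factors produce $\rho_k$.

Section 3 proves Tom's other principal result, the explicit formula for almost-$K$-chains. A telescoping sum replaces his four-case involution and the enumeration of its fixed points. The involution itself is not constructed.

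Some ingredients are known. Encoding colourings as products of sums over independent sets goes back to Stanley [S2]. Noncommutative and $q$-commuting versions appear in [Hw, BEPS, O]. Lemma 1 is the easiest case of the two-colour swap of [SW]. Identity (7) is in the spirit of the inversion lemma for heaps [Vi].

## 2. Proof of Theorem A

It suffices to work with colours $1,\dots,N$ for arbitrary $N$. Let $R=\mathbb Q(q)[x,x_1,\dots,x_N]$. Let $\mathcal A$ be the $R$-algebra with basis $y_S$, for $S\subseteq\{1,\dots,n\}$, and product
$$y_Sy_{S'}=\begin{cases}q^{\#\{\text{edges }vw\,:\ v\in S,\ w\in S',\ v>w\}}\,y_{S\cup S'}&\text{if }S\cap S'=\emptyset,\\0&\text{otherwise.}\end{cases}$$
The exponent is additive in each of $S$ and $S'$, so the product is associative. The unit is $y_\emptyset$. Write $y_v=y_{\{v\}}$, and write $y_\sigma=y_{\sigma_1}y_{\sigma_2}\cdots$ for a word $\sigma$. If $\sigma$ is an ordering of $S$, then $y_\sigma=q^{\operatorname{inv}(\sigma)}y_S$.

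For $1\le i\le n+1$ put
$$H_i=y_i+\dots+y_n,\qquad I_i(x)=\sum_{\substack{S\subseteq\{i,\dots,n\}\\ S\text{ independent}}}x^{|S|}y_S,\qquad C_i=I_i(x_N)\cdots I_i(x_1).$$
A proper colouring is a partition of the vertices into independent sets, one for each colour. Larger colours stand to the left in $C_1$, so an edge contributes a factor $q$ exactly when it is an ascent. Hence
$$X_G\text{ is the coefficient of }y_{\{1,\dots,n\}}\text{ in }C_1.\tag{2}$$

**Lemma 1.** *$H_i$ commutes with $I_i(x)$.*

*Proof.* Let $S$ be independent and $v\notin S$. Then $y_vy_S-y_Sy_v=(q^l-q^r)y_{S\cup v}$, where $l,r\in\{0,1\}$ count the smaller and the larger neighbours of $v$ in $S$. This vanishes unless $v$ has exactly one neighbour $w$ in $S$. On such pairs, the involution $(v,S)\mapsto(w,(S\setminus w)\cup v)$ preserves $S\cup v$ and exchanges $l$ with $r$. So all terms cancel. ∎

Fix $i\le n$ and abbreviate
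$$y=y_i,\qquad H=H_{i+1},\qquad I=I(x)=I_{i+1}(x),\qquad J=J(x)=I_i(x)-I_{i+1}(x).$$
Thus $J$ is the sum of $x^{|S|}y_S$ over the independent sets with minimum $i$. Define an $R$-linear operator on $\mathcal A$ by
$$D(A)=\frac{HA-AH}{q-1}.$$
By Lemma 1, $D$ commutes with both left and right multiplication by $I$. It increases the size of the index sets, so it is nilpotent. For any power series $f\in R[[t]]$ we may therefore define
$$\langle f\rangle=f(D)(y)\in\mathcal A.$$

**Lemma 2.** *For every $f\in R[[t]]$,*
$$J=\Big\langle\frac{x}{1+xt}\Big\rangle I,\qquad\qquad I\,\langle f\rangle=\Big\langle\frac{1+qxt}{1+xt}\,f\Big\rangle I.\tag{3}$$

*Proof.* By Lemma 1, $H+y$ commutes with $I+J$, and $H$ commutes with $I$. Also $yJ=Jy=0$. Hence
$$Iy-yI=(q-1)D(J).\tag{4}$$
An independent set $S\subseteq\{i+1,\dots,n\}$ contains at most one neighbour of $i$. The element $q\,yy_S-y_Sy$ equals $0$ if $S$ contains one, and equals $(q-1)y_{S\cup i}$ otherwise. Hence
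$$x(q\,yI-Iy)=(q-1)J.\tag{5}$$
Solving (4) and (5) for $yI$ and $Iy$ gives
$$x\,yI=(1+xD)(J),\qquad x\,Iy=(1+qxD)(J).$$
Applying $(1+xD)^{-1}$ to the first equation gives the formula for $J$. Substituting this into the second equation and cancelling $x$ gives the other formula for $f=1$. Now apply $f(D)$ to both sides. ∎

**Lemma 3.** *For $k\ge1$,*
$$\langle t^{k-1}\rangle=\sum_{\substack{T\text{ decreasing}\\ \min T=i,\ |T|=k}}y_{\operatorname{list}(T)}.\tag{6}$$

*Proof.* Call the right side $P_k$. The element $I$ is invertible, since $I-1$ is nilpotent. By the first formula in (3), it is therefore enough to show that $J=\sum_k(-1)^{k-1}x^kP_kI$; we can then cancel $I$ and compare powers of $x$.

Comparing coefficients of $y_V$, it suffices to prove that for every nonempty vertex set $V$,
$$\Sigma(V):=\sum_{(T,S)}(-1)^{|T|-1}q^{\operatorname{inv}(\operatorname{list}(T)\,S)}=\begin{cases}1&\text{if $V$ is independent,}\\0&\text{otherwise.}\end{cases}\tag{7}$$
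Here $(T,S)$ runs over the partitions of $V$ into a decreasing tree $T$ containing $u=\min V$ and an independent set $S$, written in any order.

We induct on $|V|$. If $u$ has no neighbour in $V$, then $T$ must be the single vertex $u$, and (7) is clear. Otherwise $u$ is adjacent to the second smallest vertex $v$ of $V$, and we must show that $\Sigma(V)=0$. Let $K$ be the clique of larger neighbours of $v$ in $V$, and let $a=|K|$.

If $uv$ is an edge of $T$, then $u$ is a leaf and $\operatorname{list}(T)=u\operatorname{list}(T-u)$. Deleting $u$ shows that these pairs contribute $-\Sigma(V\setminus u)$.

In every other pair, either $v\in S$, or $v$ is a leaf of $T$ attached to a vertex of $K$. In the second case $v$ is read immediately after that vertex and does not affect the rest of the reading order. Deleting $v$ therefore leaves a pair $(T',S')$ for $V\setminus u\cup u\setminus v=V\setminus v$. Given $(T',S')$, the ways to put $v$ back are as follows.

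- Attach $v$ to the $j$-th member of $K$ occurring in $\operatorname{list}(T')$. This multiplies the term by $-q^j$.
- Add $v$ to $S'$, provided $K\cap S'=\emptyset$. This multiplies the term by $q^a$.

If $K\cap S'=\emptyset$, these factors sum to $q^a-(q+\dots+q^a)$. Otherwise $|K\cap S'|=1$, and they sum to $-(q+\dots+q^{a-1})$. Both sums equal $1-[a]$, so
$$\Sigma(V)=(1-[a])\,\Sigma(V\setminus v)-\Sigma(V\setminus u).$$

Now apply the induction hypothesis. If $a=0$, neither $u$ nor $v$ has a neighbour in $V\setminus\{u,v\}$, so the two terms cancel. If $a=1$, then $1-[a]=0$ and $V\setminus u$ contains an edge. If $a\ge2$, both $V\setminus u$ and $V\setminus v$ contain an edge of $K$. In every case $\Sigma(V)=0$. ∎

**Proof of Theorem A.** Put $E(t)=\prod_d(1+x_dt)=\sum_ke_kt^k$. For each colour $c$ put
$$\Psi_c(t)=x_c\prod_{d<c}(1+x_dt)\prod_{d>c}(1+qx_dt)=\sum_{k\ge1}\psi_k(c)\,t^{k-1}.$$
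A $k$-set of colours containing $c$ occurs in $\psi_k(c)$ with one factor $q$ for each of its members above $c$. Therefore
$$\sum_c\psi_k(c)=[k]e_k.\tag{8}$$
Expanding $1/E(t)$ as a geometric series in $E(t)-1$ now gives
$$\sum_c\frac{\Psi_c(t)}{E(t)}=\sum_{k\ge1}\rho_kt^{k-1}.$$

Substitute $I_i=I+J$ in $C_i$. A product containing two factors $J$ vanishes, because it uses the vertex $i$ twice. Using (3) and then (6), we obtain
$$\begin{aligned}
C_i-C_{i+1}&=\sum_c I(x_N)\cdots I(x_{c+1})\,J(x_c)\,I(x_{c-1})\cdots I(x_1)\\
&=\sum_c\Big\langle\frac{x_c}{1+x_ct}\prod_{d>c}\frac{1+qx_dt}{1+x_dt}\Big\rangle C_{i+1}
=\Big\langle\sum_c\frac{\Psi_c(t)}{E(t)}\Big\rangle C_{i+1}\\
&=\sum_{\min T=i}\rho_{|T|}\,y_{\operatorname{list}(T)}\,C_{i+1},
\end{aligned}$$
where $T$ runs over decreasing trees. This holds for every $i$, and $C_{n+1}=1$. So
$$C_1=\Big(1+\sum_{\min T=1}\rho_{|T|}\,y_{\operatorname{list}(T)}\Big)\cdots\Big(1+\sum_{\min T=n}\rho_{|T|}\,y_{\operatorname{list}(T)}\Big).$$
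By (2), taking the coefficient of $y_{\{1,\dots,n\}}$ gives (1). ∎

## 3. Chains of cliques

This section uses only the definitions of $E$, $\Psi_c$ and $\psi_k$, together with (8).

For $a\ge2$, let $K_a^0$ be the complete graph on $\{1,\dots,a\}$, and let $K_a^1$ be that graph without the edge $\{1,a\}$. The sum $G+G'$ identifies the last vertex of $G$ with the first vertex of $G'$, shifting the labels of $G'$ accordingly. An *almost-$K$-chain* is a graph
$$K_\gamma^\epsilon=K_{\gamma_1}^{\epsilon_1}+\dots+K_{\gamma_\ell}^{\epsilon_\ell},\qquad \gamma_i\ge2,\quad\epsilon_i\in\{0,1\}.$$

Put $n_i=1+\sum_{j=i}^\ell(\gamma_j-1)$ and $\delta_i=\gamma_{i-1}-1-\epsilon_{i-1}$. Let $A_\gamma^\epsilon$ be the set of weak compositions $(\alpha_1,\dots,\alpha_{\ell+1})$ of $n_1$ with $\alpha_1\ge1$ such that, for each $2\le i\le\ell+1$,
$$\big(\alpha_i<\delta_i\text{ and }\alpha_i+\dots+\alpha_{\ell+1}<n_i\big)\quad\text{or}\quad\big(\alpha_i>\delta_i\text{ and }\alpha_i+\dots+\alpha_{\ell+1}\ge n_i\big).\tag{9}$$

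**Theorem B** ([T, Section 4]). *We have*
$$X_{K_\gamma^\epsilon}=\prod_{i=1}^\ell[\gamma_i-2]!\ \sum_{\alpha\in A_\gamma^\epsilon}[\alpha_1]\prod_{i=2}^{\ell+1}q^{\min(\alpha_i,\delta_i)}\big[\,|\alpha_i-\delta_i|\,\big]\;e_\alpha.$$
*In particular, every $e$-coefficient is a unimodal polynomial in $q$ with nonnegative coefficients.*

We attach one clique at a time, keeping track of the colour of the first vertex. At $q=1$, transfer matrices for such gluings are developed in [TV, Va], and the functions $\psi_k$ appear as a change of basis in [Va].

Let $Y_G(c)$ be the part of $X_G$ with $\kappa(1)=c$. Let $w(c,d)$ equal $q$, $0$ or $1$ according as $c<d$, $c=d$ or $c>d$. Then $\Psi_b(z)=x_b\prod_d(1+w(b,d)x_dz)$.

Fix $a\ge2$ and $\epsilon\in\{0,1\}$. For a function $\phi$ from colours to $R$, let $(\mathcal K\phi)(c)$ be the coefficient of $t^{a-2}$ in
$$x_c\sum_bw(c,b)^{1-\epsilon}\,\phi(b)\prod_d\big(1+w(c,d)w(d,b)x_dt\big),$$
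with the convention $0^0=1$. The operator $\mathcal K$ is $R$-linear, and
$$Y_{K_a^\epsilon+G'}=[a-2]!\;\mathcal KY_{G'}.\tag{10}$$
Indeed, $b$ is the colour of vertex $a$, and the product chooses the set of $a-2$ distinct colours of the vertices $2,\dots,a-1$. The orderings of that set, counted by their ascents, contribute $[a-2]!$.

**Lemma 4.** *Let $\delta=a-1-\epsilon$ and $k\ge1$. Then*
$$\mathcal K\psi_k=\sum_mq^{\min(m,\delta)}\big[\,|m-\delta|\,\big]\,e_m\,\psi_{k+a-1-m},$$
*summed over those $0\le m\le k+a-2$ for which either $m<\delta$ and $m<k$, or $m>\delta$ and $m\ge k$.*

*Proof.* Fix $c$ and write $w_d=w(c,d)$. Define
$$\begin{aligned}
W_b&=x_cx_b\prod_d\big(1+w_d\,w(d,b)x_dt\big)\big(1+w(b,d)x_dz\big)&&(1\le b\le N),\\
Q_b&=x_c\prod_{d\le b}(1+qw_dx_dt)(1+x_dz)\prod_{d>b}(1+w_dx_dt)(1+qx_dz)&&(0\le b\le N).
\end{aligned}$$
Then $(\mathcal K\psi_k)(c)$ is the coefficient of $t^{a-2}z^{k-1}$ in $\sum_bw_b^{1-\epsilon}W_b$. Also $Q_N=\Psi_c(qt)E(z)$ and $Q_0=\Psi_c(t)E(qz)$.

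The products $Q_b$, $Q_{b-1}$ and $W_b$ have the same factors for $d\ne b$. Comparing their remaining factors gives
$$Q_b-Q_{b-1}=(q-1)(w_bt-z)\,W_b.\tag{11}$$
Put $M=E(qt)\Psi_c(z)$. The polynomials $M$, $Q_c$, $Q_{c-1}$, $W_c$ equal $\Psi_c(z)\prod_{d\ne c}(1+qx_dt)$ multiplied by $1+qx_ct$, $1+x_cz$, $1+qx_cz$, $x_c$ respectively. So
$$M-Q_c=(qt-z)W_c,\qquad M-Q_{c-1}=q(t-z)W_c.$$
Summing (11) over $b>c$, and separately over $b<c$, therefore gives
$$\frac{Q_N-M}{qt-z}=(q-1)\sum_{b>c}W_b-W_c,\qquad\frac{M-Q_0}{t-z}=(q-1)\sum_{b<c}W_b+qW_c.$$
Multiply the first equation by $q^{1-\epsilon}$ and add the second. The coefficient of $W_c$ becomes $q-q^{1-\epsilon}=(q-1)\,0^{1-\epsilon}$. Hence
$$\begin{aligned}
(q-1)\sum_bw_b^{1-\epsilon}W_b
&=q^{1-\epsilon}\,\frac{\Psi_c(qt)E(z)-E(qt)\Psi_c(z)}{qt-z}-\frac{\Psi_c(t)E(qz)-E(qt)\Psi_c(z)}{t-z}\\
&=\sum_{p,m\ge0}\psi_{p+1}(c)\,e_m\big(q^{1-\epsilon}\Delta_{p,m}(qt,z)-q^m\Delta_{p,m}(t,z)\big),
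\end{aligned}$$
where
$$\Delta_{p,m}(t,z)=\frac{t^pz^m-t^mz^p}{t-z}=\sum_{0\le s<p}t^sz^{p+m-1-s}-\sum_{0\le s<m}t^sz^{p+m-1-s}.$$
The monomial $t^{a-2}z^{k-1}$ can occur in $\Delta_{p,m}$ only if $p+m=k+a-2$. In that case its coefficient is $\mathbf 1_{m<k}-\mathbf 1_{m\ge a-1}$. Thus
$$\mathcal K\psi_k=\sum_{m=0}^{k+a-2}\frac{q^\delta-q^m}{q-1}\,\big(\mathbf 1_{m<k}-\mathbf 1_{m\ge a-1}\big)\,e_m\,\psi_{k+a-1-m}.$$
The term $m=\delta$ vanishes. The difference of indicators equals $\mathbf 1_{m<k}$ when $m<\delta$, and equals $-\mathbf 1_{m\ge k}$ when $m>\delta$. This is the stated formula. ∎

**Proof of Theorem B.** A single vertex has $Y=\psi_1$; set $k_{\ell+1}=1$. For $i=\ell+1,\dots,2$ in turn, attach $K_{\gamma_{i-1}}^{\epsilon_{i-1}}$ using (10) and Lemma 4, and call the summation index $\alpha_i$. This step takes $\psi_{k_i}$ to multiples of $\psi_{k_{i-1}}$, where
$$k_{i-1}=k_i+\gamma_{i-1}-1-\alpha_i,\qquad\text{so that}\qquad k_i=n_i-(\alpha_{i+1}+\dots+\alpha_{\ell+1}).$$
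Finally set $\alpha_1=k_1$ and sum over the colour of vertex $1$, using (8). The resulting summands are those of the theorem.

The restrictions in Lemma 4 become (9), together with $k_i\ge1$ for all $i$. Given (9), the latter conditions follow from $\alpha_1\ge1$ by induction on $i$. Indeed, the first alternative in (9) gives $k_i>\alpha_i\ge0$. The second gives $\alpha_i\ge\gamma_{i-1}-1$, and hence $k_i\ge k_{i-1}$. So the sum runs exactly over $A_\gamma^\epsilon$.

For the last assertion, we use the standard fact that a product of palindromic unimodal polynomials with nonnegative coefficients is again such a polynomial [S1]. The polynomial indexed by $\alpha$ in the sum is such a product. Its centre of symmetry is $\frac12\big(n_1-1+\sum_{i=2}^{\ell+1}(\delta_i-1)\big)$, which does not depend on $\alpha$. Any sum of these polynomials is therefore palindromic and unimodal, and it remains so after multiplication by $\prod_i[\gamma_i-2]!$. ∎

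## References

[AN1] A. Abreu and A. Nigro, *Chromatic symmetric functions from the modular law*, J. Combin. Theory Ser. A 180 (2021), 105407.

[AN2] A. Abreu and A. Nigro, *A symmetric function of increasing forests*, arXiv:2006.08418.

[AS] P. Alexandersson and R. Sulzgruber, *A combinatorial expansion of vertical-strip LLT polynomials in the basis of elementary symmetric functions*, Adv. Math. 400 (2022), 108256.

[BEPS] J. Blasiak, H. Eriksson, P. Pylyavskyy and I. Siegl, *Noncommutative Schur functions for posets*, 2025.

[CM] E. Carlsson and A. Mellit, *A proof of the shuffle conjecture*, J. Amer. Math. Soc. 31 (2018), 661–697.

[DRS] M. D'Adderio, R. Riccardi and V. Siconolfi, *Chromatic functions, interval orders and increasing forests*, Combin. Theory 5(1) (2025), #5.

[Hi] T. Hikita, *A proof of the Stanley–Stembridge conjecture*, arXiv:2410.12758.

[Hw] B.-H. Hwang, *Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions*, arXiv:2208.09857.

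[O] OpenAI, *Elementary positivity of chromatic quasisymmetric functions*, preprint, September 2026, github.com/openai/math.

[S1] R. P. Stanley, *Log-concave and unimodal sequences in algebra, combinatorics, and geometry*, Ann. New York Acad. Sci. 576 (1989), 500–535.

[S2] R. P. Stanley, *Graph colorings and related symmetric functions: ideas and applications*, Discrete Math. 193 (1998), 267–286.

[SW] J. Shareshian and M. L. Wachs, *Chromatic quasisymmetric functions*, Adv. Math. 295 (2016), 497–551.

[T] F. Tom, *A signed $e$-expansion of the chromatic quasisymmetric function*, Combin. Theory 5(2) (2025), #11; arXiv:2311.08020.

[TV] F. Tom and A. Vailaya, *The chromatic symmetric function of graphs glued at a single vertex*, arXiv:2503.19344.

[Va] A. Vailaya, *Proper circular arc graphs are $e$-positive*, arXiv:2609.33124.

[Vi] G. X. Viennot, *Heaps of pieces, I: basic definitions and combinatorial lemmas*, Lecture Notes in Math. 1234, Springer, 1986, 321–350.
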